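# Supersymmetric origin of cosmological black holes: rotation and scalar potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klemm and Nozawa showed that certain black holes in a Friedmann-Lemaître-Robertson-Walker (FLRW) universe are boost reductions of supersymmetric spacetimes. They left open whether this extends to rotating solutions in four dimensions, or to solutions with a scalar potential. We address both questions. First, every timelike fake supersymmetric solution of the flat-gauged t³ model, including the rotating ones, lifts to a supersymmetric solution of five-dimensional minimal supergravity. Second, the black holes of the STU model with a negative Liouville potential lift, through a consistent reduction on S³×ℝ², to ten-dimensional solutions with four supercharges. Third, we prove that no other gauging of the STU model lifts its family of black holes in this way. The obstruction holds for a warped Kaluza-Klein ansatz with any internal space, compact or not. It also excludes the Kastor-Traschen black holes and all Gibbons-Maeda black holes with nonzero potential.

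## I. Introduction

Supersymmetric black holes are stationary and can be superposed, because the Killing spinor equations reduce the field equations to Laplace equations. Some time-dependent black holes have the same superposition property. The first were the de Sitter solutions of Kastor and Traschen and of London [1]. Later, intersecting branes gave black holes in a stiff FLRW universe [2], and Gibbons and Maeda obtained arbitrary power-law expansion by adding a Liouville potential [3]. Versions with several time-dependent functions or with rotation appear in [4–6]. All of these are built from functions $H_I=h_It+U_I(x)$ with $U_I$ harmonic. This structure is explained by "fake" supersymmetry, in which the gauge coupling in the Killing spinor equation is made imaginary [4,7].

Klemm and Nozawa [8] found that genuine supersymmetry underlies some of these solutions. Building on the scaling method of Gibbons and Pope [9], they reduced null supersymmetric solutions along a boost that rescales the Killing spinor. This gave the nonrotating four-dimensional black hole of [2] and its rotating five-dimensional counterpart. Neither has a scalar potential.

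Two problems were left open in [8]. One is to embed the rotating four-dimensional solutions of Chimento and Klemm [6], which appeared not to fit the boost-invariant form. The other is to embed the solutions with a potential [3–5], for instance by a Scherk-Schwarz or brane-world reduction. Other related work does not decide these questions. The de Sitter black holes lift to the M* and IIB* theories, which are not ordinary supergravities [10], and the supersymmetric dynamical branes of [11] depend on a null coordinate.

We solve the first problem for the model without a potential. For the second we obtain a sharp criterion. Consider the STU model in four or five dimensions, with slopes $h_I$ not all zero. *A Kaluza-Klein ansatz that lifts all of its nonrotating black holes to supersymmetric solutions exists if and only if exactly one $h_I$ is nonzero, or exactly two are nonzero and have opposite signs.* The first case is the one known from [8]. The second is new and has a nonvanishing potential.

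Section II treats the five-dimensional lift. Section III constructs the ten-dimensional one. Section IV proves the obstruction, and section V contains some final comments. The signature is mostly plus.

## II. Black holes from five dimensions

Five-dimensional minimal supergravity has the bosonic Lagrangian

$$
\mathcal L_5=R\star1-2F\wedge\star F-\tfrac{8}{3\sqrt3}F\wedge F\wedge A .
$$

We determine locally the solutions that have a spacelike Killing field $\xi$ preserving $F$, and a Killing spinor with

$$
\mathcal L_\xi\epsilon=\tfrac{\lambda}{2}\,\epsilon ,\qquad \lambda\neq0\ \text{real}. \tag{2.1}
$$

Every spinor bilinear then has weight $\lambda$ under $\xi$. In particular, the bilinear Killing vector $\mathcal K$ obeys $[\xi,\mathcal K]=\lambda\mathcal K$. Ref. [8] considered only null $\mathcal K$, but we need both classes. The overall sign of $F$ is correlated with the orientation, and we fix it as convenient.

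### A. Timelike class

For timelike $\mathcal K=\partial_v$, the general supersymmetric solution is [12]

$$
ds^2=-Z^{-2}(dv+k)^2+Z\,ds_B^2,\qquad
F=\tfrac{\sqrt3}{2}\left\{d\left[Z^{-1}(dv+k)\right]-\Theta\right\}.
$$

The base is hyper-Kähler, with anti-self-dual Kähler forms $J^x$, and

$$
d\Theta=0,\qquad \star_B\Theta=\Theta,\qquad d\star_BdZ=\Theta\wedge\Theta,\qquad (1+\star_B)dk=3Z\Theta . \tag{2.2}
$$

By (2.1), $\xi$ projects to a vector field $\partial_w$ on the base with $\mathcal L_{\partial_w}J^x=\lambda J^x$. After a shift of $v$ we have $\xi=\partial_w-\lambda v\partial_v$. We can therefore write

$$
ds_B^2=e^{\lambda w}\left(V^{-1}\sigma^2+V\,W^xW^x\right),\qquad
J^x=e^{\lambda w}\left(\sigma\wedge W^x-V\star W^x\right),
$$

where $\sigma=dw+\chi$. The function $V$, the one-form $\chi$ and the dreibein $W^x$ live in three dimensions, and $\star$ now denotes the Hodge operator of $W^xW^x$. With $D=d+\lambda\chi\wedge$, closure of the $J^x$ is equivalent to

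$$
dW^x=\lambda\chi\wedge W^x-\lambda V\star W^x,\qquad d\chi=\star DV . \tag{2.3}
$$

These are the equations of Gauduchon and Tod [13]. We now solve (2.2) by adapting the Gibbons-Hawking calculation of [12].

A closed, self-dual, $\xi$-invariant two-form is locally

$$
\Theta=d\left(\frac KV\sigma+b\right)=-\sigma\wedge d\frac KV-V\star d\frac KV,\qquad db=-\star DK . \tag{2.4}
$$

The weight of $Z$ is $-\lambda$, so we set $Z=e^{-\lambda w}(L+K^2/V)$. For a three-dimensional one-form $\alpha$ we have $\star_B\alpha=-e^{\lambda w}\sigma\wedge\star\alpha$, while $\star_B\sigma=e^{\lambda w}V^2\star1$. The Poisson equation in (2.2) thus becomes

$$
d\star D\left(L+\frac{K^2}V\right)=2V\,d\frac KV\wedge\star\, d\frac KV .
$$

Since $d\star DV=d\star DK=0$, the term $K^2/V$ accounts for the whole source. What remains is

$$
d\star DL=0 . \tag{2.5}
$$

Next introduce the invariant coordinate $t=e^{\lambda w}v$. The one-form $dv+k$ has weight $-\lambda$, and hence equals $e^{-\lambda w}(\eta+\mu\sigma)$ with

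$$
\eta=dt+\omega,\qquad \omega=\varpi+\lambda t\chi,\qquad
\mu=M+\frac{3KL}{2V}+\frac{K^3}{V^2},\qquad M=M_0-\lambda t .
$$

Here $\varpi$ and $M_0$ are independent of $t$ and $w$. With $D$ acting at fixed $t$,

$$
dk=e^{-\lambda w}\left[D\omega+\mu\star DV-\sigma\wedge(D\mu+\lambda\omega)\right].
$$

The last equation in (2.2) is then $\star D\omega=V(D\mu+\lambda\omega)-\mu DV-3(K^2+VL)\,d(K/V)$. Its terms linear in $t$ cancel by (2.3), and the rest is

$$
\star D\varpi-\lambda V\varpi=V\,dM_0-M_0\,dV+\tfrac32(K\,dL-L\,dK). \tag{2.6}
$$

Acting with $D\star$ gives the integrability condition

$$
d\star(DM_0+\lambda\varpi)=0 . \tag{2.7}
$$

To write the result, define

$$
S=K^2+VL,\qquad \Gamma=K^3+\tfrac32VKL+MV^2,
$$

$$
\Delta=\frac{S^3-\Gamma^2}{V^2}=\tfrac34K^2L^2+VL^3-2MK^3-3MVKL-M^2V^2 .
$$

The solution is

$$
\begin{aligned}
ds^2&=\frac{\Delta}{S^2}\left(\sigma-\frac{\Gamma}{\Delta}\eta\right)^2+S\left(-\frac{\eta^2}{\Delta}+W^xW^x\right),\\
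A&=\frac{\sqrt3}2\left[\frac{V\eta+(MV+\frac12KL)\sigma}{S}-b\right].
\end{aligned} \tag{2.8}
$$

Conversely, any data obeying (2.3)–(2.7) with $V\neq0$ solve (2.2). The Killing spinors are $Z^{-1/2}$ times constants in the $\xi$-invariant frame, so they satisfy (2.1).

### B. Null class

For null $\mathcal K$, the general supersymmetric metric is [12]

$$
ds^2=-K^{-1}(\mathcal F\,du^2+2\,du\,dv)+K^2(d\mathbf x+\mathbf a\,du)^2 ,
$$

with $K$ harmonic on $\mathbb R^3$. The two-form bilinears are proportional to $du\wedge dx^i$.

Assume $g(\xi,\mathcal K)\neq0$. Then $\xi(u)$ is a nonzero function of $u$. Reparametrizing $u$, with a compensating rescaling of $\mathbf x$ and $K$, we arrange $\xi(u)=\lambda u$. The weight of $du\wedge dx^i$ now shows that $\xi(x^i)$ depends only on $u$. Shifts of $\mathbf x$ and $v$ therefore give $\xi=\lambda(u\partial_u-v\partial_v)$. Invariance under $\xi$ requires

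$$
\mathbf a=-\frac{\varpi}{\lambda uK^3},\qquad
\mathcal F=-\frac{U-|\varpi|^2/K^3}{(\lambda u)^2},
$$

where $K$, $\varpi$ and $U$ depend only on $\mathbf x$.

For this ansatz the supersymmetry conditions were worked out in the last section of [8]. In our normalization they state that there is a harmonic function $L$ with

$$
\nabla\times\varpi=\tfrac32K^2\,\nabla\frac LK,\qquad
\nabla^2U=2\lambda\nabla\cdot\varpi+\tfrac32K\left|\nabla\frac LK\right|^2 . \tag{2.9}
$$

The field strength is $F=\frac{\sqrt3}{2}[\star dK+d(L/2K)\wedge dw]$, where $\lambda u=e^{\lambda w}$.

It was concluded in [8] that the solutions of [6] cannot arise here, since $U$ is not harmonic in the presence of rotation. However, $U$ is not the function that should be harmonic. The identity $\nabla^2(L^2/K)=2K|\nabla(L/K)|^2$ solves (2.9) by

$$
U=\frac{3L^2}{4K}-2M_0,\qquad \nabla^2M_0+\lambda\nabla\cdot\varpi=0 . \tag{2.10}
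$$

With $v=te^{-\lambda w}$ the metric becomes

$$
ds^2=K^{-1}dw\left[-2(dt+\varpi)+\left(\frac{3L^2}{4K}-2M\right)dw\right]+K^2d\mathbf x^2 .
$$

This is (2.8) with $V=\chi=0$, and (2.9), (2.10) reproduce (2.5)–(2.7). The null class is therefore the case $V\equiv0$ of the same formulas.

### C. Reduction to four dimensions

Where $\Delta>0$, the solution (2.8) has the Kaluza-Klein form

$$
ds^2=(\mathrm{Im}\,z)^2(dw+A^0)^2+\frac{ds_4^2}{\mathrm{Im}\,z},\qquad
A=\tfrac{\sqrt3}2\left[\mathrm{Re}\,z\,(dw+A^0)-A^1\right],
$$

with

$$
\begin{gathered}
ds_4^2=-\Delta^{-1/2}\eta^2+\Delta^{1/2}W^xW^x,\qquad z=\frac{MV+\frac12KL+i\sqrt\Delta}{S},\\
A^0=\chi-\frac\Gamma\Delta\eta,\qquad A^1=b-\left(\frac VS+\frac{\Gamma}{\Delta}\mathrm{Re}\,z\right)\eta .
\end{gathered} \tag{2.11}
$$

We compare this with the timelike fake supersymmetric solutions classified by Meessen and Palomo-Lozano [7], as summarized in eqs. (2.12)–(2.20) of [6]. Take the prepotential $-(X^1)^3/(8X^0)$ and the flat gauging $gC_\Lambda=(\lambda,0)$, for which the potential vanishes. Identify

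$$
(\mathcal I^0,\mathcal I^1,\mathcal I_0,\mathcal I_1)=\sqrt2\left(-V,\ K,\ \tfrac14M,\ -\tfrac38L\right),\qquad \tilde A^\Lambda=(\chi,b).
$$

Then eqs. (2.15)–(2.20) of [6] become our (2.3)–(2.7), together with the stated time dependence of $\omega$ and $M$. Here we read their (2.19) as the Maxwell equation $d\star(D\tilde{\mathcal I}_\Lambda-\varpi\,\partial_t\mathcal I_\Lambda)=0$, which follows from eq. (53) of [7]. This reading matters only when $\chi\ne0$.

The stabilization equations are solved by $\mathcal R^0+i\mathcal I^0=\sqrt2(\Gamma/\sqrt\Delta-iV)$ and the scalar $z$ of (2.11). This follows from

$$
K+V\,\mathrm{Re}\,z=\frac\Gamma S,\qquad 2K\,\mathrm{Re}\,z+V|z|^2=L,\qquad 2L\,\mathrm{Re}\,z-K|z|^2=2M .
$$

One finds $\langle\mathcal R|\mathcal I\rangle=\sqrt\Delta$, so the metric and gauge fields of [6,7] are exactly (2.11).

We conclude that *the timelike fake supersymmetric solutions of the flat-gauged t³ model are precisely the reductions of supersymmetric five-dimensional solutions obeying (2.1) and not satisfying both $\mathcal K^2=0$ and $g(\xi,\mathcal K)=0$.* The rotating solutions of [6] with flat base lift to the null class. Those based on the round or Berger sphere lift to the timelike class.

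As an example of the latter, take the unit sphere with $V=L=1$, $\lambda=2$ and all other data zero. Then $\Delta=1-4t^2$, which is a closed FLRW universe obtained from AdS₂×S³. Five-dimensional uplifts of simple flat-gauged solutions appear already in [7], where these solutions are described as non-BPS. A different use of Gauduchon-Tod spaces in this theory, for near-horizon geometries, is found in [14].

## III. Black holes from ten dimensions

### A. Reduction ansatz

We now turn to the five-dimensional STU model with gauging $(h_1,h_2,0)$. Dualizing the third vector to a three-form $G$ and passing to the string frame gives

$$
\mathcal L=e^{-2\phi}\Big[R+4(\partial\phi)^2-(\partial\beta)^2-\tfrac14e^{2\beta}(F^1)^2-\tfrac14e^{-2\beta}(F^2)^2-\tfrac1{12}G^2-h_1h_2\Big], \tag{3.1}
$$

with $dG=F^1\wedge F^2$. In the Einstein frame the potential is $h_1h_2e^{4\phi/3}$. The black holes of Nozawa and Maeda [4] read

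$$
\begin{gathered}
ds_5^2=-\frac{\eta^2}{H_1H_2}+H_3\,ds_B^2,\qquad e^{2\beta}=\frac{H_1}{H_2},\qquad e^{-2\phi}=\frac{\sqrt{H_1H_2}}{H_3},\\
A^{1}=\frac{\eta}{H_1},\qquad A^2=\frac{\eta}{H_2},\qquad G=\star_BdH_3+A^1\wedge F^2 .
\end{gathered} \tag{3.2}
$$

Here $H_I=h_It+U_I$ with $h_3=0$, and the $U_I$ are harmonic on the hyper-Kähler base. Also $\eta=dt+\varpi$, where $\varpi$ is coclosed and $d\varpi$ is anti-self-dual.

Suppose $h_1h_2<0$. A constant shift of $\beta$ and a rescaling of the vectors set $h_1=-h_2=h>0$. Define $c=\cos\vartheta$ and $s=\sin\vartheta$ by $\cot\vartheta=e^\beta$, and put $\theta_i=dy_i+A^i$ and $\ell=2/h$. Our ansatz for the ten-dimensional NS-NS fields is

$$
\begin{aligned}
ds_{10}^2&=ds_5^2+c^2\theta_1^2+s^2\theta_2^2+\ell^2d\Omega_3^2,\qquad e^{-2\Phi}=\frac{e^{-2\phi}}{sc},\\
\hat H&=G-F^2\wedge\theta_1-d(c^2\,\theta_1\wedge\theta_2)+2\ell^2\,\mathrm{vol}(S^3).
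\end{aligned} \tag{3.3}
$$

This is a consistent truncation to (3.1), as we now show. The sphere is a direct factor that satisfies its own Einstein and flux equations. Its only effect is to add $4/\ell^2=-h_1h_2$ inside the bracket of the seven-dimensional string-frame action.

Reduction along $y_1,y_2$ then gives the O(2,2)-invariant theory of [15]. Its general three-form is $G+f_i\wedge\theta_i+d(B_{12}\theta_1\wedge\theta_2)$, and (3.3) has $f_1=-F^2$, $f_2=0$ and $B_{12}=-c^2$. The internal matrix $E=g+B$ obeys

$$
E^{-1}=\begin{pmatrix}e^{-2\beta}&0\\0&1\end{pmatrix}+\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$

It is therefore the image of $\mathrm{diag}(e^{2\beta},1)$ under a constant O(2,2) transformation. The action of this transformation on the vectors can be read off from their kinetic form,

$$
\begin{aligned}
&c^2(F^1)^2+s^2(F^2)^2+\frac{(f_1+c^2F^2)^2}{c^2}+\frac{(f_2-c^2F^1)^2}{s^2}\\
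&\qquad=e^{2\beta}(F^1-f_2)^2+e^{-2\beta}f_1^2+(F^2+f_1)^2+f_2^2 .
\end{aligned}
$$

The last two squares vanish for (3.3). Thus (3.3) is O(2,2)-equivalent to an ordinary circle reduction times a decoupled flat direction, which yields (3.1). In particular, (3.2) lifts to a ten-dimensional solution.

### B. Supersymmetry

The sum $\Sigma=H_1+H_2=U_1+U_2$ is independent of time, and $c^2=H_1/\Sigma$. With $w=y_1+y_2$ and $y=y_2$, the lifted solution is

$$
\begin{aligned}
ds_{10}^2&=\Sigma^{-1}dw\left[2\eta+H_1(dw-2dy)\right]+dy^2+H_3\,ds_B^2+\ell^2d\Omega_3^2,\\
\hat H&=d\left[\Sigma^{-1}dw\wedge(\eta-H_1dy)\right]+\star_BdH_3+2\ell^2\mathrm{vol}(S^3),\qquad e^{-2\Phi}=\frac{\Sigma}{H_3}.
\end{aligned} \tag{3.4}
$$

Introduce

$$
u=-\frac2he^{-hw/2},\qquad v=t\,e^{h(w-2y)/2},\qquad Z=\Sigma e^{-hy},
$$

$$
e^-=Z^{-1}du,\qquad e^+=dv+e^{h(w-2y)/2}\left[\varpi+\tfrac12U_1(dw-2dy)\right].
$$

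Then (3.4) is independent of $v$ and takes the form

$$
ds^2_{10}=2e^-e^++ds_8^2,\qquad \hat H=d(e^-\wedge e^+)+H_8,\qquad \Phi=\Phi_8-\tfrac12\log Z , \tag{3.5}
$$

where

$$
ds_8^2=H_3\,ds_B^2+dy^2+\ell^2d\Omega_3^2,\qquad H_8=\star_BdH_3+2\ell^2\mathrm{vol}(S^3),\qquad e^{2\Phi_8}=H_3e^{-hy}.
$$

This is a chiral null model [16]. Its transverse space is a product of two five-brane geometries [17], one with harmonic function $H_3$ and the other a throat with harmonic function $e^{-hy}$.

We check the Killing spinor equations directly. They are

$$
\nabla^+\epsilon=0,\qquad \left(d\Phi-\tfrac12\hat H\right)\cdot\epsilon=0 ,
$$

where $\nabla^+$ has torsion $\hat H$ and the dot is Clifford multiplication. In terms of $E=g+B=2e^-\otimes e^++E_8$,

$$
g(\nabla^+_\mu\partial_\nu,\partial_\rho)=\tfrac12\left(\partial_\mu E_{\nu\rho}+\partial_\nu E_{\rho\mu}-\partial_\rho E_{\nu\mu}\right).
$$

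The first index of $e^-\otimes e^+$ is always $u$. Hence $\partial_v$ is parallel, and the connection induced on $\partial_v^\perp/\partial_v$ is that of the transverse space. For spinors with $e^-\cdot\epsilon=0$, the gravitino equation therefore reduces to the transverse one.

On the same spinors $(e^-\wedge e^+)\cdot\epsilon=\epsilon$ and $(e^-\wedge de^+)\cdot\epsilon=0$. It follows that

$$
d(e^-\wedge e^+)\cdot\epsilon=-d\log Z\cdot\epsilon ,
$$

and this cancels the contribution of $Z$ to the dilatino equation.

On each five-brane factor, the transverse equations are solved by the parallel spinors of its hyper-Kähler base, which have a definite chirality [17]. For the appropriate orientation of $S^3$, the two chirality conditions are equivalent on ten-dimensional Weyl spinors annihilated by $e^-$. We conclude that *for $h_1h_2<0$, every solution (3.2) lifts to a ten-dimensional solution with at least four supercharges.*

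The bilinear Killing vector is

$$
\mathcal K=\partial_v=e^{-(h_1y_1+h_2y_2)/2}\,\partial_t .
$$

Both Kaluza-Klein directions rescale the Killing spinors, so the reduction breaks these supersymmetries as in [8].

Two variants will be needed below.

- For $h_2=0$, replace the internal metric in (3.3) by $e^{2\beta}\theta_1^2+ds^2(\mathbb R^4)$, and take $\hat H=G-F^2\wedge\theta_1$ and $e^{-2\Phi}=e^{-2\phi-\beta}$. The lift again has the form (3.5), now with $Z=H_2$. This is the six-dimensional construction of [8] with unequal charges.
- For $\varpi=0$ and a Gibbons-Hawking base with harmonic function $H_4$, one can reduce further along the fibre. This lifts the four-dimensional STU black holes, whose metric is $-(H_1H_2H_3H_4)^{-1/2}dt^2+(H_1H_2H_3H_4)^{1/2}d\mathbf x^2$ with $h_3=h_4=0$.

### C. Physical interpretation

For constant $U_I$ and $\varpi=0$, the solution (3.4) is locally AdS₃×S³×ℝ⁴. The vectors $\partial_{y_1}$ and $\partial_{y_2}$ generate two commuting boosts of AdS₃. The O(2,2) step is related to the duality between the BTZ black hole and the black string [18]. The general solution belongs to the class of strings and waves on two intersecting five-branes, whose stationary members were studied in [19].

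Now take a flat base, $\varpi=0$ and $U_I=1+Q_I/r^2$ with $Q_I>0$. At large $r$ the Einstein metric approaches a flat FLRW universe with scale factor $(1-h^2t^2)^{1/6}$, which expands and then recollapses. The near-horizon geometry, given in (4.4) below, has Killing horizons at

$$
4\rho^2=Q_3(Q_1+h\rho)(Q_2-h\rho),\qquad \rho=tr^2 .
$$

This equation has one simple root of each sign, so the horizons are nondegenerate.

The five-dimensional fields are singular at $H_1=0$ and $H_2=0$, which include the big bang and the big crunch. The ten-dimensional fields (3.4) are smooth there, because $\Sigma>0$.

## IV. Absence of other supersymmetric lifts

### A. General ansatz

The nonrotating black holes of [1–5] all have the form

$$
\begin{gathered}
ds_d^2=\Xi\left(-\frac{dt^2}{P^2}+d\mathbf x^2\right),\qquad \Xi^{d-2}=P^2=\prod_IH_I^{n_I},\\
A^I=\frac{dt}{H_I},\qquad H_I=h_It+U_I .
\end{gathered} \tag{4.1}
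$$

Here $d\ge4$, $n_I>0$ and $\sum_In_I=2(d-2)/(d-3)$. The scalars $\varphi$ are functions of the ratios $H_I/H_J$. The STU models have $d=4$ or $5$ and all $n_I=1$.

We assume that some $h_I$ is nonzero. We also assume that there is a black hole at $r=0$, meaning that $U_I-Q_I/r^{d-3}$ is smooth there with all $Q_I>0$. Any number of other centres is allowed.

By a Kaluza-Klein lift we mean a metric

$$
ds^2=\Omega^2(\varphi,y)\,ds_d^2+\gamma_{ab}(\varphi,y)\left(dy^a+k^a_AA^A\right)\left(dy^b+k^b_BA^B\right). \tag{4.2}
$$

The $y^a$ are coordinates on a connected manifold of any dimension, which need not be compact. The warp factor $\Omega>0$ and the Riemannian metric $\gamma$ are arbitrary smooth functions of their arguments. The $k_A$ are commuting complete vector fields that preserve $\Omega$ and $\gamma$, as gauge invariance requires. Any of them may vanish.

In $d=4$ the $A^A$ also include the dual potentials, $d\tilde A_I=\star dU_I$. We then assume the Dirac condition that makes (4.2) globally defined around the centre. The form (4.2) covers the torus, sphere, hyperbolic, Scherk-Schwarz and brane-world ansätze for these fields, including (3.3) and the Scherk-Schwarz ansatz of [8].

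The only consequence of supersymmetry that we use is the existence of a nonzero Killing vector $\mathcal K$ that is everywhere future-directed and causal, or zero. This holds in eleven and ten dimensions [20], and in the five- and six-dimensional theories used in [8]. Time dependence alone is no obstruction, as the previous sections show. Even de Sitter space has supersymmetric lifts of the form (4.2) with noncompact internal space [21].

Define

$$
\mathcal D(\rho)=\prod_I(1+a_I\rho)^{n_I},\qquad a_I=\frac{h_I}{Q_I}.
$$

We shall prove the following. *If (4.2) admits such a Killing vector in a region $0<r<r_0$, $|t|r^{d-3}<\delta$, then*

$$
\mathcal D=\Pi\,(\Pi+c\rho) \tag{4.3}
$$

*for some polynomial $\Pi(\rho)$ with $\Pi(0)=1$ and some constant $c\neq0$.* No field equations enter the proof.

### B. Near-horizon limit

Rescale $\mathbf x\to\varepsilon\mathbf x$ and $t\to\varepsilon^{3-d}t$. As $\varepsilon\to0$, the fields converge smoothly on compact sets to those with $U_I=Q_I/r^{d-3}$, and so does the lift (4.2).

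For each $\varepsilon$, normalize the rescaled Killing vector so that $(\mathcal K,\nabla\mathcal K)$ has unit Euclidean norm at a fixed point. This pair obeys a linear ordinary differential equation along any curve, with coefficients given by the connection and curvature. A subsequence therefore converges to a nonzero future causal Killing vector of the limiting metric. From now on we work in this limit.

Put $\rho=tr^{d-3}$, $z=(d-3)\log r$ and $\ell_I=Q_I+h_I\rho$. The scalars depend only on $\rho$, and

$$
\begin{gathered}
ds_d^2=R^2(\rho)\left[\frac{\hat g}{(d-3)^2}+d\Omega_{d-2}^2\right],\qquad \hat g=-\frac{(d\rho-\rho\,dz)^2}{p^2}+dz^2,\\
A^I=\frac{d\rho-\rho\,dz}{\ell_I},
\end{gathered} \tag{4.4}
$$

where $R^{2(d-2)}=(d-3)^2p^2=\prod_I\ell_I^{n_I}\propto\mathcal D$.

The future causal Killing vectors, together with zero, form a closed convex cone in a finite-dimensional space. This cone contains no line, so averaging over a compact group of isometries gives a nonzero element of it. We average over the rotations. In $d=4$ we use their lift to the monopole bundle, together with the circle that acts on its fibres.

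The averaged $\mathcal K$ is independent of the angles and has no angular components. The angular Killing equations then say that it preserves $\Omega R$. It is therefore a Killing vector of

$$
\hat g+\hat\gamma_{ab}(\rho,y)\left(dy^a+k_I^aA^I\right)\left(dy^b+k_J^bA^J\right),\qquad \hat\gamma=\frac{(d-3)^2\gamma}{\Omega^2R^2}. \tag{4.5}
$$

The flows of $\partial_z$ and the $k_I$ commute and preserve the cone of rotation-invariant vectors. We apply the usual Perron-Frobenius argument. By Brouwer's theorem, each flow has a fixed ray in the cone. Restricting to the corresponding eigenspace and repeating, we may assume

$$
[\partial_z,\mathcal K]=\kappa_0\mathcal K,\qquad [k_I,\mathcal K]=\kappa_I\mathcal K
$$

with real constants $\kappa_0$ and $\kappa_I$.

### C. Killing equations

Let $\nu=\rho/p$ and $b^2=1-\nu^2$, and take $\delta$ small enough that $b^2>0$. Define $d\tau=d\rho/(pb)$ and $d\bar z=dz+\rho\,d\rho/(p^2b^2)$. After a $\rho$-dependent gauge transformation,

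$$
\hat g=-d\tau^2+b^2d\bar z^2,\qquad A^I=-\frac{\rho}{\ell_I}\,d\bar z,\qquad b_\tau=-\rho\nu' ,
$$

where a prime denotes $d/d\rho$.

Let $X^\tau$ and $X^{\bar z}$ be the two-dimensional components of $\mathcal K$. The horizontal lift of $\partial_{\bar z}$ acts on them as multiplication by

$$
q=\kappa_0+\rho\sum_I\frac{\kappa_I}{\ell_I}.
$$

The horizontal components of the Killing equation do not involve $\hat\gamma$. They are

$$
\partial_\tau X^\tau=0,\qquad b_\tau X^\tau+bqX^{\bar z}=0,\qquad b^2\partial_\tau X^{\bar z}=qX^\tau . \tag{4.6}
$$

Since $\mathcal K$ is causal and nonzero, we can fix $(\bar z,y)$ with $X^\tau>0$. There $\zeta=bX^{\bar z}/X^\tau$ obeys $|\zeta|\le1$, and (4.6) gives $q\zeta=-b_\tau$ and $b\zeta_\tau=q(1-\zeta^2)$. It follows that $(1-\zeta^2)/b^2$ is a constant $\mathcal E$, so that

$$
\zeta^2=1-\mathcal E+\mathcal E\nu^2,\qquad q\zeta=\rho\nu' . \tag{4.7}
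$$

Evaluating at $\rho=0$ shows that $0\le\mathcal E\le1$. We treat two cases.

**The case $\mathcal E<1$.** Here $\zeta(0)\ne0$, so $\kappa_0=0$ and

$$
\frac{\nu'}{\sqrt{1-\mathcal E+\mathcal E\nu^2}}=\pm\sum_I\frac{\kappa_I}{\ell_I}.
$$

By analyticity this holds on the whole interval where all $\ell_I>0$. At a finite end of that interval $\nu$ diverges like a power. For $\mathcal E=0$ the equation would allow only a logarithmic divergence, so $\mathcal E>0$.

Integration then gives $c\rho/\sqrt{\mathcal D}=2\sinh\Psi$ with $c\neq0$, where

$$
\Psi=c_0\rho+\sum_ae_a\log(1+a\rho).
$$

The sum runs over the distinct nonzero values $a$ of the $a_I$, and $c_0$ and the $e_a$ are constants. The functions $\Pi_\pm=\sqrt{\mathcal D}\,e^{\pm\Psi}$ satisfy

$$
\Pi_+\Pi_-=\mathcal D,\qquad \Pi_+-\Pi_-=c\rho .
$$

Continue them through the upper half plane to $\rho=-1/a$. Near this point each is a power of $1+a\rho$ times a nonvanishing analytic function. The two exponents have positive sum, so one of the two functions tends to zero. Their difference has a finite nonzero limit, so the other exponent vanishes. The first function is then analytic as well, and its exponent is an integer.

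Hence each $\Pi_\pm$ is $e^{\pm c_0\rho}$ times a polynomial. Their growth at infinity forces $c_0=0$, which proves (4.3) in this case.

**The case $\mathcal E=1$.** Now $\zeta=\pm\nu$. The replacement $\bar z\to-\bar z$, $k_I\to-k_I$ preserves the form (4.5) and exchanges the two signs, so we take $\zeta=\nu$. Then $q=\rho\nu'/\nu$ and $\kappa_0=1$.

The second equation in (4.6) now fixes the direction of $X$ for every $y$. The direction $\zeta=\nu$ is that of $\partial_t$. In the original coordinates and gauge we therefore have

$$
\mathcal K=f\,\partial_t+\mathcal W^a\partial_a .
$$

The metric has no mixed components along $dr$, so the Killing equations imply that $f$ and $\mathcal W$ are independent of $r$. Since $\partial_z=r\partial_r/(d-3)-t\partial_t$, the condition $\kappa_0=1$ gives $t\partial_tf=0$ and $t\partial_t\mathcal W=-\mathcal W$. Smoothness at $t=0$ forces $\mathcal W=0$. Thus $\mathcal K=f(y)\,\partial_t$.

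This vector preserves the $rr$ component of the metric, so we may divide the metric by that component. The resulting inverse metric $\langle\cdot,\cdot\rangle$ has $\langle dt,dt\rangle=-P^2$. Using $\mathcal K(t)=f$ and $\mathcal K(f)=0$, its invariance gives

$$
f\partial_t\langle dt,dt\rangle=2\langle dt,df\rangle,\qquad
f\partial_t\langle dt,df\rangle=\langle df,df\rangle,\qquad
f\partial_t\langle df,df\rangle=0 .
$$

Where $f\neq0$, it follows that

$$
\langle dt,df\rangle=-\tfrac12f\,\partial_tP^2,\qquad \langle df,df\rangle=-\tfrac12f^2\partial_t^2P^2,\qquad \partial_t^3P^2=0 . \tag{4.8}
$$

At fixed $r$ we have $P^2\propto\mathcal D(tr^{d-3})$. So $\mathcal D$ is a nonconstant polynomial of degree at most two, and (4.8) shows that $df\neq0$.

The covectors $dt$ and $df$ are independent and $dt$ is timelike, so their Gram determinant is negative. By (4.8) this means $\mathcal D'^2-2\mathcal D\mathcal D''>0$, and the roots of $\mathcal D$ are simple. Therefore $\mathcal D$ equals $1+a\rho$ or $(1+a\rho)(1+a'\rho)$ with $a\ne a'$. Both have the form (4.3), which completes the proof.

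### D. Consequences

The two factors in (4.3) have no common root, and the degree of $\mathcal D$ is either one or even. This decides the question raised in [8] for the following black holes, with any number of centres.

1. With one time-dependent function, $\mathcal D=(1+a\rho)^n$. One of the two factors must equal $1$, so $n=1$. The Gibbons-Maeda potential is proportional to $n(n-1)$. Hence *no black hole of [3] with nonzero potential, and no Kastor-Traschen or London black hole, has a supersymmetric lift of the form (4.2).* This includes $n=2$, for which [8] ruled out one particular ansatz.
2. In the five-dimensional STU model with three nonzero $h_I$, the degree of $\mathcal D$ is three. None of these black holes lifts.
3. In the model of [5] with two nonzero slopes, $n_1+n_2=4$. Eq. (4.3) fails unless $n_1=n_2=2$ and $a_1=-a_2$.

Finally, fix a model $(n_I,h_I)$ and require that all its black holes lift, for arbitrary $Q_I>0$.

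For generic charges the nonzero $a_I$ are distinct. If $\deg\Pi\ge2$, the two factors in (4.3) have equal leading coefficients. This equates two monomials in disjoint sets of the $a_I$, which fails generically. Hence $\deg\Pi\le1$, and at most two functions depend on time, each with $n_I=1$.

If there are two and $h_1h_2>0$, we can choose charges with $a_1=a_2$, which is excluded by item 1. Only a single nonzero slope, or two of opposite sign, remain. For the STU models in four and five dimensions, section III provides supersymmetric lifts in both cases. This establishes the criterion stated in the introduction.

## V. Concluding remarks

The boost mechanism of [8] reaches further than was known. For the flat-gauged t³ model it accounts for the whole timelike class of fake supersymmetric solutions, with the fake gauge coupling equal to twice the weight of the Killing spinor. With two boosts it produces black holes with a negative Liouville potential. It cannot be extended to the remaining gaugings, and neither can any other reduction of the form (4.2).

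Some limitations should be noted. The correspondence of section II is local, so it does not remove the Dirac-Misner strings or other singularities of particular solutions in [6]. We have not studied the differentiability of the full solutions across their horizons. The obstruction of section IV assumes the form (4.2), and does not apply to lifts whose metric depends on field strengths or on derivatives of the scalars.

Condition (4.3) is also only necessary. In the excluded models it leaves some individual black holes undecided. Within the STU models these are the ones with exactly two nonzero slopes, $h_1h_2>0$ and $a_1\neq a_2$, and the four-dimensional ones with four nonzero slopes and $a_1a_2=a_3a_4$ up to relabelling. It would be interesting to know whether an ansatz adapted to their charges can lift any of them.

## References

[1] D. Kastor and J. Traschen, hep-th/9212035; L. A. J. London, Nucl. Phys. B **434** (1995) 709.

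[2] K. Maeda, N. Ohta and K. Uzawa, arXiv:0903.5483; K. Maeda and M. Nozawa, arXiv:0912.2811.

[3] G. W. Gibbons and K. Maeda, arXiv:0912.2809; K. Maeda and M. Nozawa, arXiv:1003.2849.

[4] M. Nozawa and K. Maeda, arXiv:1009.3688; see also K. Behrndt and M. Cvetič, hep-th/0303266.

[5] S. Chimento and D. Klemm, arXiv:1212.5494.

[6] S. Chimento and D. Klemm, arXiv:1405.5343.

[7] P. Meessen and A. Palomo-Lozano, arXiv:0902.4814.

[8] D. Klemm and M. Nozawa, arXiv:1511.01949.

[9] G. W. Gibbons and C. N. Pope, arXiv:0709.2440.

[10] J. T. Liu, W. A. Sabra and W. Y. Wen, hep-th/0304253.

[11] K. Maeda and K. Uzawa, arXiv:1705.09878.

[12] J. P. Gauntlett, J. B. Gutowski, C. M. Hull, S. Pakis and H. S. Reall, hep-th/0209114.

[13] P. Gauduchon and K. P. Tod, J. Geom. Phys. **25** (1998) 291.

[14] M. Dunajski, J. Gutowski and W. Sabra, arXiv:1610.08953.

[15] J. Maharana and J. H. Schwarz, hep-th/9207016.

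[16] G. T. Horowitz and A. A. Tseytlin, hep-th/9409021; A. A. Tseytlin, hep-th/9603099.

[17] C. G. Callan, J. A. Harvey and A. Strominger, Nucl. Phys. B **359** (1991) 611.

[18] G. T. Horowitz and D. L. Welch, hep-th/9302126.

[19] P. M. Cowdall and P. K. Townsend, hep-th/9801165; J. P. Gauntlett, R. C. Myers and P. K. Townsend, hep-th/9809065.

[20] J. P. Gauntlett and S. Pakis, hep-th/0212008; J. Figueroa-O'Farrill, E. Hackett-Jones and G. Moutsopoulos, hep-th/0703192.

[21] U. Gran, J. Gutowski and G. Papadopoulos, arXiv:1607.00191.
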